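\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage{hyperref}
\usepackage[left=3.2cm,top=2.7cm,right=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathbb P}
\newcommand{\kk}{\mathbf k}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\HH}{H}
\numberwithin{equation}{section}

\begin{document}

\title{Large arcs of planes in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q\ge 2^{11}$ be an odd power of $2$. We prove that an arc of $\p^3(\F_q)$
with at least $q+3-\frac14q^{2/3}$ points is contained in an arc of $q+1$ points.
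This improves the exponent $1/2$ in the bound of Storme and Thas. For square $q$
we gain a factor of about two. Similar bounds follow for arcs of $\p^4$.
\end{abstract}

\maketitle

\section*{Introduction}

An \emph{arc} of $\p^n(\F_q)$ is a set of points, any $n+1$ of which are linearly
independent. Dually, it is a normal crossing arrangement of hyperplanes defined
over $\F_q$. An arc is \emph{complete} if no larger arc contains it. In
\cite{segre:curve}, Segre asked how large an arc can be, whether the arcs of $q+1$
points are rational normal curves, and how many points force an arc to extend to
one of $q+1$ points. We refer to \cite{ball-lavrauw} for a survey.

The first question, known as the MDS conjecture, has recently been answered. For
even $q$ this is due to Chen and Huang and, independently, to Kumar, see
\cite{chen-huang}; for all $q$ see \cite{mds}. Arcs of $q+1$ points in
characteristic two are studied in \cite{q+1}. This paper is about the third
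question, for even $q$.

In the plane, Segre \cite{segre:galois} proved that an arc with more than
$q-\sqrt q+1$ points lies in a \emph{hyperoval}, that is, an arc of $q+2$ points.
This is sharp for squares $q>4$, see \cite{fisher-hirschfeld-thas}. For non-square
$q$, Voloch \cite{voloch} lowered the bound to $q-\sqrt{2q}+2$.

In $\p^3$, for $q\ge4$, an arc has at most $q+1$ points \cite{casse}. Casse and
Glynn \cite{casse-glynn} showed that the arcs of this size are projectively
equivalent to:
\begin{equation}\label{translation}
\{(1:s:s^{\sigma}:s^{\sigma+1})\mid s\in\F_q\}\cup\{(0:0:0:1)\},
\end{equation}
where $s\mapsto s^\sigma$ generates the Galois group of $\F_q$ over $\F_2$. For odd
$q$, an extension theorem in the plane lifts to higher dimension by intersecting
quadric cones. For even $q$ this fails, since a hyperoval need not contain a conic.
Bruen, Thas and Blokhuis \cite{btb} attached a surface to an arc of $\p^3$ and used
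it to prove an extension theorem. Storme and Thas \cite{storme-thas} refined their
method and obtained the bound which, to our knowledge, has stood since 1993: for
$n\ge3$ and $q>2$, an arc of $\p^n(\F_q)$ with more than
\begin{equation}\label{ST}
q-\tfrac12\sqrt q+n-\tfrac34
\end{equation}
points lies in an arc of $q+1$ points, which is a rational normal curve if $n\ge4$.

\medskip

To state our result, set:
\[
\tau(q)=\begin{cases}\frac14\,q^{2/3}&\text{if $q$ is not a square,}\\
\sqrt q-3&\text{if $q$ is a square.}\end{cases}
\]

\begin{main}\label{main}
Let $q\ge2^{10}$ be a power of $2$. Any arc of $\p^3(\F_q)$ with at least
$q+3-\tau(q)$ points is contained in an arc of $q+1$ points, hence is projectively
equivalent to a subset of an arc \eqref{translation}.
\end{main}

The surface of \cite{btb} has degree $t=q+3-\ell$, where $\ell$ is the size of the
arc. Under our hypothesis it contains many lines, each meeting about $q$ others.
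When $t^2$ is much smaller than $q$, B\'ezout's theorem turns these lines into
components of the surface. To go further, we study the Gauss map of the surface
along each line. It turns out to be a M\"obius transformation whose coefficients
are $\nu$-th powers, for a large power $\nu$ of $2$. Its poles are rational, and a
count of rational solutions of the resulting equation forces the coefficients to
be constant. The surface is then a union of planes and quadrics.

As a consequence we get the following, where the essential case is $n=4$.

\begin{main}\label{higher}
Let $q\ge2^{10}$ be a power of $2$ and let $n\ge4$. Any arc of $\p^n(\F_q)$ with at
least $q+n-\tau(q)$ points lies on a rational normal curve.
\end{main}

These results fall short of a full answer to Segre's third question. Elliptic curves
give arcs of about $q/2$ points in $\p^4$ lying on no rational normal curve, and we
do not determine the exact threshold. For square $q$, we improve the constant in
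\eqref{ST} but not the exponent.

\subsection{Structure of the paper}
In Section \ref{sec:envelope} we recall the envelope of an arc. Section
\ref{sec:plane} contains the count of rational solutions mentioned above, and the
statement on plane arcs that we need. Theorem \ref{main} is proved in Section
\ref{sec:space}, and Theorem \ref{higher} in Section \ref{sec:higher}.

\subsection{Notations}
Throughout, $q$ is a power of $2$ and $\kk$ is an algebraic closure of $\F_q$.
\emph{Rational} points, lines and hyperplanes are those defined over $\F_q$.
Irreducibility is meant over $\kk$. For a vector $x$, we write $x^{(q)}$ for the
vector of the $q$-th powers of its coordinates. For a polynomial $F$, we write
$F^{[\nu]}$ for the polynomial obtained by raising its coefficients to the power
$\nu$. We let $D_j$ be the $j$-th Hasse derivative on $\kk(z)$.

We work dually, so an arc $\cA$ consists of $\ell$ rational hyperplanes
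$\{f_i=0\}$ of $\p^n$, called \emph{faces}, no $n+1$ of which meet. An intersection
of $n-1$ faces is an \emph{edge}, and an intersection of $n$ faces is a
\emph{vertex}. We label edges and vertices by the corresponding sets of indices.
The \emph{deficiency} of $\cA$ is:
\[
t=q+n-\ell .
\]
Each edge has exactly $t$ rational points which are not vertices. The other faces
cut on a given face an arc with the same deficiency.

\section{The envelope of an arc}\label{sec:envelope}

The material of this section is due to Segre \cite{segre:galois} for $n=2$, and to
Blokhuis, Bruen and Thas \cite{btb,bbt} in general. We include a proof because we
need a precise normalization.

Let $I$ be an edge or a vertex. There is a unique volume form $\omega_I$ on the
vector space underlying $I$ such that:
\[
\det=\Big(\bigwedge_{i\in I}f_i\Big)\wedge\omega_I .
\]
As the characteristic is $2$, it does not depend on an ordering of $I$.

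\begin{lem}\label{envelope}
Assume $\ell\ge t+n$. Then there is a unique form $\varphi$ of degree $t$ over
$\F_q$ such that, on each edge $A$, we have:
\begin{equation}\label{edge}
\varphi(x)\prod_{i\notin A}f_i(x)=\omega_A(x,x^{(q)}).
\end{equation}
\end{lem}

\begin{proof}
The right hand side is a binary form of degree $q+1$ with a simple zero at each
rational point of $A$. So \eqref{edge} defines a form $\varphi_A$ of degree $t$ on
$A$. Let $p$ be a rational vector spanning the vertex $C=A\cup\{j\}$.
Differentiating \eqref{edge} at $p$ in a direction $e$ of $A$, we get:
\[
\varphi_A(p)f_j(e)\prod_{i\notin C}f_i(p)=\omega_A(e,p)=f_j(e)\,\omega_C(p).
\]
Hence $\varphi_A(p)$ is the same for all edges $A$ through $C$.

Choose a set $E$ of $t+n$ indices. There are $\binom{t+n}{n}$ vertices $C\subset E$,
and $\prod_{i\in E\setminus C}f_i$ vanishes at all of them except $C$. So exactly
one form $\varphi$ of degree $t$ takes the above values at these vertices. We show
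$\varphi_{|A}=\varphi_A$ by induction on $|A\setminus E|$. The edge $A$ has at least
$t+1$ vertices $A\cup\{j\}$ with $j\in E$. Each of them is either contained in $E$,
or lies on an edge with fewer indices outside $E$. Thus $\varphi$ and $\varphi_A$
agree at $t+1$ points of $A$.
\end{proof}

\begin{dfn}
The hypersurface $\{\varphi=0\}$ is the \emph{envelope} of $\cA$.
\end{dfn}

\begin{rmk}\label{basic}
We will use the following consequences of \eqref{edge} and of uniqueness.
\begin{enumerate}[i)]
\item The envelope meets each edge transversally, at the $t$ rational points which
are not vertices. In particular it is smooth at these points.
\item Its intersection with a face is the envelope of the arc cut on that face.
\item A rational hyperplane $\{f=0\}$ can be added to $\cA$ if and only if it is a
component of the envelope. Indeed, a component avoids the vertices. Conversely, if
$\varphi^+$ is the form attached to the larger arc, then $\varphi=f\varphi^+$.
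\end{enumerate}
\end{rmk}

\section{Plane arcs over fields of non-square order}\label{sec:plane}

The goal of this section is to show that, in the range of Theorem \ref{main}, the
envelope meets each face in a union of lines. The first lemma will be used again in
Section \ref{sec:space}.

\subsection{Rational points on the graph of Frobenius}
We say that $F\in\kk[X,Y]$ has bidegree $(\alpha,\beta)$ if it has degree $\alpha$
in $X$ and degree $\beta$ in $Y$.

\begin{lem}\label{count}
Write $q=\nu\nu'$. Let $F$ be irreducible of bidegree $(\alpha,\beta)$, and assume
$\alpha^2\nu'\ne\beta^2\nu$. Then:
\[
\#\{w\in\F_q\mid F(w,w^\nu)=0\}\le\frac{\alpha^2\nu'+\beta^2\nu}{\min(\nu,\nu')}.
\]
The assumption on $(\alpha,\beta)$ always holds if $q$ is not a square.
\end{lem}

\begin{proof}
The substitution $w\mapsto w^\nu$ exchanges the roles of $X,Y$ and of $\nu,\nu'$.
So we may assume $\nu=\lambda\nu'$ with $\lambda\ge1$. Then $w^{\nu^2}=w^\lambda$
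for $w\in\F_q$. Raising $F(w,w^\nu)=0$ to the power $\nu$, we see that $(w,w^\nu)$
is also a zero of:
\[
F^*(X,Y)=F^{[\nu]}(Y,X^\lambda),
\]
which has bidegree $(\lambda\beta,\alpha)$. If $F$ does not divide $F^*$, then
B\'ezout's theorem on $\p^1\times\p^1$ gives at most $\alpha^2+\lambda\beta^2$ common
zeros, as required.

Suppose that $F$ divides $F^*$. The zero set of $F^*$ is irreducible, because
$(X,Y)\mapsto(Y,X^\lambda)$ is a homeomorphism. So $F^*$ is a scalar multiple of a
power $F^s$. Then $\lambda\beta=s\alpha$ and $\alpha=s\beta$. This gives
$\alpha^2=\lambda\beta^2$, which we excluded.
\end{proof}

The next proof rests on a familiar principle: a small set which fails to impose
independent conditions has many points on a curve of low degree, see for instance
\cite{ellia-peskine}.

\begin{lem}\label{independent}
Let $q=\nu\nu'\ge2^{11}$ be a non-square, with $\nu,\nu'\ge2$. Let $W\subset\F_q$
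have $t\le\frac14q^{2/3}$ elements. Then the points $(w,w^\nu)$, for $w\in W$,
impose independent conditions on polynomials of bidegree at most
$(\nu/2-1,\nu'/2-1)$.
\end{lem}

\begin{proof}
If $\nu\ge2t$ or $\nu'\ge2t$, polynomials in one variable suffice. So we may assume:
\[
m:=\min(\nu,\nu')>\frac q{2t}>8.
\]
Since $q\ge2^{11}$, we have $(\nu/8+1)(\nu'/8+1)\ge(\sqrt q/8+1)^2>t$. Hence some
non-zero polynomial of bidegree at most $(\nu/8,\nu'/8)$ vanishes at our points. Let
$F_1,\ldots,F_s$ be its irreducible factors, and let $W_i$ be the set of our points
where $F_i$ vanishes and $F_1\cdots F_{i-1}$ does not. Using multiples of
$F_1\cdots F_{i-1}$, we see that it is enough to show that each $W_i$ imposes
independent conditions in bidegree $(a,b)=(3\nu/8-1,3\nu'/8-1)$.

Suppose that this fails for $W_i$. Let $\Gamma\subset\p^1\times\p^1$ be the integral
curve defined by $F_i$, and let $(\alpha,\beta)$ be its bidegree. Since $a\ge\alpha$
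and $b\ge\beta$, all sections of $\cO_\Gamma(a,b)$ extend to $\p^1\times\p^1$.
Therefore $\HH^1(\Gamma,\cI_{W_i,\Gamma}(a,b))\ne0$. Serre duality gives a non-zero,
hence injective, map:
\[
\cI_{W_i,\Gamma}(a,b)\to\omega_\Gamma=\cO_\Gamma(\alpha-2,\beta-2).
\]
We compare Euler characteristics, and use $\alpha\le\nu/8$ and $\beta\le\nu'/8$, to
get:
\begin{equation}\label{many}
|W_i|\ge\alpha(b+2-\beta)+\beta(a+2-\alpha)\ge\tfrac14(\alpha\nu'+\beta\nu).
\end{equation}
In particular $\alpha,\beta\le4t/m$. Lemma \ref{count} now yields:
\[
|W_i|\le\frac{4t}{m^2}(\alpha\nu'+\beta\nu)<\frac{16t^3}{q^2}(\alpha\nu'+\beta\nu)
\le\tfrac14(\alpha\nu'+\beta\nu),
\]
which contradicts \eqref{many}.
\end{proof}

\subsection{Splitting of the envelope}
The use of power sums and binary digits below is close to Glynn's criterion for
hyperovals \cite{glynn}. We apply it to formal branches instead of lines.

\begin{prop}\label{plane}
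Let $q\ge2^{10}$, and let $\cA$ be an arc of lines in $\p^2$ of deficiency
$t\le\tau(q)$. Then the envelope of $\cA$ is a union of $t$ distinct rational lines,
no three of which are concurrent.
\end{prop}

\begin{proof}
If $q$ is a square, then $\cA$ extends to a hyperoval by Segre's theorem recalled
in the introduction, and we conclude by Remark \ref{basic}. So assume that $q$ is
not a square.

Consider the form $\Psi=\varphi\prod_if_i$, of degree $q+2$. As the degree is even,
we can write:
\[
\Psi=g+x_1x_2g_0+x_0x_2g_1+x_0x_1g_2,
\]
where $g,g_0,g_1,g_2$ are squares. Set $G=(g_0,g_1,g_2)$. For constant vectors
$e,e'$, we have:
\begin{equation}\label{hessian}
\partial_e\partial_{e'}\Psi=\det(e,e',G).
\end{equation}
On a line of $\cA$, formula \eqref{edge} reads
$\partial_{e'}\Psi=\det(e',x,x^{(q)})$. Differentiating along the line, we find
$\det(e,e',G+x^{(q)})=0$ there, for all $e$ in the line and all $e'$. At a vertex we
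can use two lines, so $G+x^{(q)}$ vanishes at all vertices. Each $g_i+x_i^q$ is the
square of a form of degree $q/2$. There are more than $q/2$ lines, each with more
than $q/2$ vertices. We deduce:
\begin{equation}\label{cartier}
G=x^{(q)},\qquad\text{hence}\qquad \partial_{x_1}\Psi=x_2x_0^q+x_0x_2^q .
\end{equation}

Choose coordinates so that $\{x_0=0\}$ and $\{x_2=0\}$ belong to $\cA$, and write
$\Psi(1,z,a)=a\,\Phi(z,a)$. Then $\Phi$ has degree at most $q$, and \eqref{edge} and
\eqref{cartier} give:
\[
\Phi(z,0)=z^q+z,\qquad \partial_z\Phi=1+a^{q-1}.
\]
By Hensel's lemma, $\Phi=\prod_{w\in\F_q}(z+z_w(a))$ with $z_w\in\F_q[[a]]$ and
$z_w(0)=w$. Expanding $\partial_z\Phi/\Phi$ in powers of $1/z$, we obtain:
\begin{equation}\label{powers}
\sum_{w\in\F_q}z_w(a)^m=0,\qquad\text{for $0\le m\le q-2$.}
\end{equation}
The series $z_w$ is linear in $a$ for the $q-t$ values of $w$ which come from lines
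of $\cA$.

Let us prove that all the $z_w$ are linear. If not, there is a smallest $j\ge2$ such
that:
\[
z_w=w+v_wa+c_wa^j+\cdots,
\]
with some $c_w\neq0$. At most $t$ of the $c_w$ are non-zero. If $j<q$, let
$\nu\ge2$ be a power of $2$ occurring in the binary expansion of $j$. If $j\ge q$,
let $\nu=2$. Put $\nu'=q/\nu$ and consider the exponents:
\[
m=1+2i+2\nu i',\qquad 0\le i<\nu/2,\quad 0\le i'<\nu'/2 .
\]
They are odd and smaller than $q-2$, and $\binom mj$ is even by Lucas' theorem. So
the coefficient of $a^j$ in \eqref{powers} is $\sum_wc_ww^{m-1}$. Taking square
roots, we get:
\[
\sum_w\sqrt{c_w}\;w^i(w^\nu)^{i'}=0,
\]
for all $i,i'$ as above. This contradicts Lemma \ref{independent}.

Thus $\Psi$ is a product of $q+2$ distinct rational lines. By \eqref{hessian} and
\eqref{cartier}, its second derivatives have no common zero, so there is no triple
point.
\end{proof}

\section{Lines on the envelope of an arc of planes}\label{sec:space}

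In this section we prove Theorem \ref{main}. Enlarging an arc lowers its deficiency,
so we may work with a complete arc. We thus fix $q\ge2^{10}$ and a \emph{complete}
arc $\cA$ of $\ell=q+3-t$ planes of $\p^3$, with $t\le\tau(q)$. Note that
$t\le q/32$. We have $t\ge2$ by \cite{casse}, and we must show $t=2$. Let
$S=\{\varphi=0\}$ be the envelope of $\cA$.

\subsection{Generators and their transversals}
By Proposition \ref{plane}, each face meets $S$ in $t$ rational lines, no three of
which are concurrent.

\begin{dfn}
We call these lines the \emph{generators} of $S$. Let $L$ be a generator in a face
$H$. The other faces cut $\ell-1$ distinct points on $L$, which we call
\emph{marked}. A marked point $L\cap H'$ lies on an edge. So it is a smooth point of
$S$, of $S\cap H$ and of $S\cap H'$. The unique generator of $H'$ through it is the
\emph{transversal} of $L$ at that point.
\end{dfn}

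Given $L\subset H$, we use rational affine coordinates $(z,a,b)$ with $H=\{a=0\}$
and $L=\{a=b=0\}$. We expand:
\begin{equation}\label{expand}
\varphi=a\,u(z)+b\,v(z)+\varphi_2(z;a,b)+\cdots,
\end{equation}
where $\varphi_2$ is a quadratic form in $a,b$ and the dots have higher order in
$a,b$. We regard $u,v$ as binary forms of degree $t-1$ on $L$. The zeros of $v$ are
cut by the other generators of $H$, so they are simple, rational and not marked.

The function $u/v$ is the Gauss map of $S$ along $L$. We denote its degree by
$d(L)$, so $d(L)\le t-1$. It has $d(L)$ poles, all simple and rational. In
particular, it is separable as soon as it is not constant.

\begin{lem}\label{nonconstant}
For every generator $L$ we have $d(L)\ge1$.
\end{lem}

\begin{proof}
Otherwise, a single rational plane is tangent to $S$ at all marked points of $L$. It
contains the $\ell-1>t$ transversals, so it is a component of $S$. By Remark
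\ref{basic}, $\cA$ is not complete.
\end{proof}

We now consider the ruled surface of second principal tangents along a generator.
This is the classical flecnode construction, as used by Segre in
\cite{segre:quartic} to count lines on a surface. Set:
\[
\mu=\Big\lfloor\frac{q-2t}{3t}\Big\rfloor+1 .
\]
Our hypothesis on $t$ and $q$ gives:
\begin{equation}\label{mu}
\mu>q^{1/3}+2\quad\text{if $q$ is not a square,}\qquad
\mu>\tfrac14\sqrt q\quad\text{if $q$ is a square.}
\end{equation}
In both cases $\mu>8$.

\begin{lem}\label{contact}
Let $M$ be a generator. At least $q+6-3t$ marked points $w$ of $M$ have the
following property. In any affine chart containing $w$, there is a formal family of
lines:
\[
R(s,\eps)=P(s)+\eps\,e(s),\qquad P,e\in\kk[[s]]^3,
\]
such that $P(0)=w$, the vector $P'(0)\neq 0$ points along the transversal at $w$,
the vector $e(0)\ne0$ points along $M$, and:
\begin{equation}\label{osculate}
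\varphi(R(s,\eps))\equiv0\pmod{\eps^\mu}.
\end{equation}
\end{lem}

\begin{proof}
Let $L$ be any generator. Take coordinates as in \eqref{expand}, such that the point
at infinity of $L$ is not marked. Put:
\[
\Delta=u'v+uv',\qquad N=\varphi_2(z;v,u).
\]
We have $\deg\Delta\le2t-4$ and $\deg N\le3t-4$. Moreover $\Delta\ne0$, since $u/v$
is separable. For any scalar $\lambda$, we compute:
\begin{equation}\label{second}
\varphi(z+\eps\lambda,\eps v,\eps u)\equiv\eps^2(\lambda\Delta+N)\pmod{\eps^3}.
\end{equation}
Set $e(z)=(N,\Delta v,\Delta u)$ and write:
\[
\varphi\big((z,0,0)+\eps\,e(z)\big)=\sum_j\eps^jE_j(z),\qquad\deg E_j\le t+3tj .
\]
The transversal at a marked point $w$ is tangent to $S$ and is not contained in $H$.
So it has direction $(\lambda,v(w),u(w))$ for some $\lambda$. It lies in $S$, hence
\eqref{second} gives:
\begin{equation}\label{direction}
e(w)=\Delta(w)\cdot(\lambda,v(w),u(w)).
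\end{equation}
Therefore every $E_j$ vanishes at the $q+2-t$ marked points. For $j<\mu$ we have
$\deg E_j\le q-t$, so $E_j=0$.

Call a marked point $w$ \emph{regular} if $\Delta(w)\ne0$. On each generator there
are at least $(q+2-t)-(2t-4)=q+6-3t$ regular points. Now $\Delta(w)$ is the mixed
second derivative of $\varphi$ at $w$ in the directions of the two generators
through $w$. So regularity says that the Hessian of $\varphi$ is non-zero on the
tangent plane at $w$. This condition is independent of coordinates and symmetric in
the two generators.

Finally, let $w$ be a regular point of $M$, and let $L$ be the transversal there. By
\eqref{direction}, the family constructed above along $L$ contains $M$, and it has
the required properties. These are statements on intersection multiplicities, so
they hold in any chart.
\end{proof}

\subsection{The Gauss map along a generator}
The following proposition is the main step of the proof.

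\begin{prop}\label{gauss}
For every generator $M$ we have $d(M)=1$.
\end{prop}

\begin{proof}
Suppose $d=d(M)\ge2$. Take coordinates as in \eqref{expand} along $M$, with a marked
point at infinity. Write $u/v=u_0/v_0$ in lowest terms, so $\deg v_0=d$ and
$\deg u_0\le d$. Since $d\ge2$, the space:
\[
U=\langle u_0,\,zu_0,\,v_0,\,zv_0\rangle
\]
has dimension $4$.

Let $w$ be a finite point as in Lemma \ref{contact}, and scale $e$ so that
$R(0,\eps)=(w+\eps,0,0)$. Let $a_1(\eps)$ and $b_1(\eps)$ be the coefficients of $s$
in the last two coordinates of $R$. They have degree at most $1$. We have
$a_1(0)\ne0$, because the transversal does not lie in the face of $M$. The
coefficient of $s$ in \eqref{osculate} gives:
\begin{equation}\label{first}
a_1(\eps)\,u(w+\eps)+b_1(\eps)\,v(w+\eps)\equiv0\pmod{\eps^\mu}.
\end{equation}
As $v(w)\ne0$, it follows that some non-zero element of $U$ vanishes to order at
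least $\mu$ at $w$.

Consider the $\mu\times4$ matrix obtained by applying $D_0,\ldots,D_{\mu-1}$ to the
basis of $U$. Its maximal minors have degree at most $4(d+1)\le4t$, and they vanish
at $q+5-3t>4t$ points or more. So they are zero. Hence the largest order $\nu$ of
the linear series $U$ at a general point is at least $\mu$. The other three orders
are $0,1,2$, because $u_0/v_0$ is separable. Indeed, at a general point $z_0$ they
are attained by $v_0$, by $u_0+cv_0$ and by $(z+z_0)(u_0+cv_0)$, for a suitable $c$.

By the $p$-adic criterion \cite[Corollary 1.9]{stohr-voloch}, if $\binom\nu j$ is
odd then $j$ is also an order at a general point. Taking for $j$ the largest power
of $2$ not exceeding $\nu$, we see that $\nu$ is a power of $2$. Also
$\nu\le d+1\le t$, so we may write $q=\nu\nu'$.

The operators $D_0,\ldots,D_{\nu-1}$ are linear over $\kk(z^\nu)$, and their values
on the basis $1,z,\ldots,z^{\nu-1}$ form an invertible triangular matrix. Their
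values on the basis of $U$ form a matrix of rank $3$. So this basis is linearly
dependent over $\kk(z^\nu)$, compare \cite{garcia-voloch}. In other words:
\begin{equation}\label{mobius}
\frac uv=\frac{A^\nu z+B^\nu}{C^\nu z+E^\nu},
\end{equation}
where $A,B,C,E$ are binary forms of some degree $\delta$, with no common zero. We
have $\delta\ge1$ as $d\ge2$, and $AE+BC\ne0$ as $u/v$ is separable.

Regard the numerator and the denominator of \eqref{mobius} as binary forms of degree
$\nu\delta+1$. A common zero is a zero of $AE+BC$. It is simple for one of the two
forms, for otherwise $A,B,C,E$ would all vanish there. So at most $2\delta$ linear
factors cancel, and we get:
\begin{equation}\label{lower}
t-1\ge d\ge(\nu-2)\delta+1 .
\end{equation}
In particular $C\ne0$, since there are more than $\delta$ distinct poles.

The $d$ poles $w$ of $u/v$ lie in $\F_q$, and $(w,w^\nu)$ is a zero of
$X\,C^{[\nu]}(Y)+E^{[\nu]}(Y)$. This is the product of an irreducible polynomial of
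bidegree $(1,\beta)$, with $\beta\le\delta$, and a polynomial in $Y$ of degree at
most $\delta-\beta$. Provided $\nu'\ne\beta^2\nu$, Lemma \ref{count} gives:
\begin{equation}\label{upper}
d\le\delta-\beta+\frac{\nu'+\beta^2\nu}{\min(\nu,\nu')}
\le\frac{\nu'+\delta^2\nu}{\min(\nu,\nu')}.
\end{equation}
Let us compare \eqref{lower} and \eqref{upper}.

\begin{description}
\item[Case $q$ non-square, $\nu>\nu'$] We find
$(\nu-2)\delta\le\delta^2\nu/\nu'$, so $\delta\ge\nu'/2$. Then \eqref{lower} gives
$t>q/4$, which is false.

\item[Case $q$ non-square, $\nu<\nu'$] We find:
\[
\delta(\nu-2-\delta)+1\le q/\nu^2 .
\]
By \eqref{mu} we have $\nu-2>q^{1/3}$, so the right hand side is less than
$q^{1/3}$. By \eqref{lower} we have $\delta<q^{1/3}$, so $1\le\delta\le\nu-3$. The
left hand side is thus at least $\nu-2>q^{1/3}$, a contradiction.

\item[Case $q$ square] By \eqref{mu} we have $\nu\ge\frac12\sqrt q$. Since
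$t-1\le\sqrt q-4$, inequality \eqref{lower} forces $\nu=\frac12\sqrt q$ and
$\delta=1$. Then $\nu'=4\nu\ne\beta^2\nu$, and \eqref{upper} gives $d\le5$. But
\eqref{lower} gives $d\ge15$.
\end{description}
All cases are excluded, and the proposition is proved.
\end{proof}

\subsection{Quadrics in the envelope}

\begin{lem}\label{quadric}
Every generator $M$ lies on a smooth quadric, defined over $\F_q$ and contained
in~$S$.
\end{lem}

\begin{proof}
By Proposition \ref{gauss}, we can choose the coordinates in \eqref{expand} so that
$u=zv$. Then $v$ is a square-free polynomial of degree $t-2$. Consider:
\[
h(z)=\frac{\varphi_2(z;1,z)}{v(z)}=h_0+h_1z+h_2z^2+\sum_{i=1}^{t-2}\frac{c_i}{z+w_i},
\]
where the $w_i$ are the roots of $v$. We claim that the $c_i$ are zero.

Take a finite point $w$ as in Lemma \ref{contact}, put $z=w+\eps$, and write:
\[
R(s,\eps)=(z+sz_1+\cdots,\ sa_1+s^2a_2+\cdots,\ sb_1+s^2b_2+\cdots).
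\]
All the coefficients are polynomials of degree at most $1$ in $\eps$. By
\eqref{first}, the polynomial $za_1+b_1$, of degree at most $2$, is divisible by
$\eps^\mu$. So $b_1=za_1$, and $a_1$ is a non-zero constant. The coefficient of
$s^2$ in \eqref{osculate} then gives:
\[
a_1^2\,h(z)\equiv z_1a_1+za_2+b_2\pmod{\eps^\mu}.
\]
The right hand side has degree at most $2$, hence $D_3h(w)=0$. On the other hand:
\[
D_3h=\sum_i\frac{c_i}{(z+w_i)^4}=\Big(\sum_i\frac{c_i^{1/4}}{z+w_i}\Big)^4 .
\]
This has fewer than $t$ distinct zeros unless all $c_i$ vanish. As $q+5-3t>t$, the
claim follows.

By \eqref{second}, the transversal at a marked point $w$ has direction
$(h(w),1,w)$. So $M$ and its transversals lie on the surface:
\[
za+b+h_0a^2+h_1ab+h_2b^2=0,
\]
whose closure is a smooth quadric. It shares $\ell-1>2t$ lines with $S$, so it is
contained in~$S$.
\end{proof}

We are now ready to prove our main result.

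\begin{proof}[Proof of Theorem \ref{main}]
Every component of $S$ contains a generator, and $S$ is smooth at the marked points.
So, by Lemma \ref{quadric}, $S$ is a reduced union of smooth quadrics, each
isomorphic to $\p^1\times\p^1$ over $\F_q$. We have to show that there is only one.

Suppose that $Q_1,Q_2$ are two of them. Every face meets $Q_i$ in two lines, so it is
tangent to $Q_i$. Hence the faces are $\ell$ points lying on both dual quadrics
$Q_1^*$ and $Q_2^*$, which are smooth and distinct. No two of these points lie on a
line of $Q_i^*$, since otherwise an edge would be contained in $Q_i$.

A plane curve contains at most three points of an arc. So the quartic curve
$Q_1^*\cap Q_2^*$ has a component $\Gamma$ of degree at least $3$, containing at
least $\ell-3$ of our points. This component is unique, hence defined over $\F_q$.
It has arithmetic genus at most $1$, hence at most one singular point.

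The rulings of $Q_i^*$ give two maps $\Gamma\to\p^1$ of degree at most $2$, which are
injective on our points. Suppose that one of them is separable of degree $2$. The
associated involution of the normalization of $\Gamma$ is defined over $\F_q$ and has
at most $4$ fixed points. Our points and their images then give at least
$2(\ell-4)-4$ rational points on the normalization. This exceeds the Hasse--Weil
bound $q+1+2\sqrt q$.

So any of these maps which has degree $2$ is inseparable. The two maps are not both
inseparable, as together they generate the function field of $\Gamma$. Therefore
$\Gamma$ is a twisted cubic, and one ruling of $Q_i^*$ consists of its tangent lines.
This holds for $i=1,2$, so $Q_1^*=Q_2^*$, a contradiction.

We conclude that $t=2$, that is, $\ell=q+1$. The last assertion of the theorem is
the classification of \cite{casse-glynn}.
\end{proof}

\section{Arcs in higher dimension}\label{sec:higher}

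We conclude by lifting Theorem \ref{main} to $\p^4$, where the exceptional arcs
\eqref{translation} no longer occur.

\begin{proof}[Proof of Theorem \ref{higher}]
Let first $\cA$ be a complete arc of $\p^4$, of deficiency $t\le\tau(q)$, and let $S$
be its envelope. If $t\le4$, then $\cA$ has at least $q$ elements. This exceeds
\eqref{ST}, so $\cA$ lies on a rational normal curve. Let us show that $t\ge5$ is
impossible.

By Theorem \ref{main} and Remark \ref{basic}, in each face we can choose $t-2$
distinct rational planes contained in $S$. Fix a face $H$. For any other face $H'$,
the curve $S\cap H\cap H'$ consists of $t$ distinct lines. The chosen planes of $H$
cut $t-2$ of them, and so do the chosen planes of $H'$. So at least $t-4$ of these
lines lie on chosen planes of both faces. By averaging, there is a chosen plane $\Pi$
of $H$ such that $\Pi\cap H'$ lies on a chosen plane $\Pi_{H'}$ of $H'$, for a number
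of faces $H'$ which is at least:
\[
(\ell-1)\frac{t-4}{t-2}\ge\frac{\ell-1}3>t .
\]

Let $H',H''$ be two such faces. The point $\Pi\cap H'\cap H''$ lies on an edge, so
$S$ is smooth there. The tangent hyperplane at this point contains the distinct
planes $\Pi$, $\Pi_{H'}$ and $\Pi_{H''}$. Hence the rational hyperplane spanned by
$\Pi$ and $\Pi_{H'}$ does not depend on $H'$. It contains more than $t$ planes of
$S$, so it is a component of $S$. This contradicts the completeness of $\cA$.

For $n\ge5$ we argue by induction, going back to arcs of points. The projection of
the arc from any of its points has the same deficiency, so it lies on a rational
normal curve. In particular it has at most $q+1$ points, whence
$n\le\tau(q)+2\le q-2$. For $3\le n\le q-2$, an arc of $\p^n(\F_q)$ having two such
projections lies on a rational normal curve, by the projection theorem, see
\cite{ball-lavrauw}. This finishes the proof.
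\end{proof}

\end{document}
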